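\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\title{Integer Decompositions into Strongly Connected Orientations\\ and New Cases of Woodall's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woodall's conjecture states that a digraph whose dicuts all have at least $\tau$ arcs contains $\tau$ disjoint dijoins. We prove it for every prime $\tau$ when the imbalance parameter $\rho$ of Abdi, Cornu\'ejols and Zlatin is at most $\tau+1$. This includes all digraphs in which out-degree and in-degree differ modulo $\tau$ at no more than $2\tau+3$ vertices. Their results cover $\rho\le 2$ and $\rho=\tau=3$. For arbitrary $\tau$, we deduce the Edmonds--Giles min-max relation for all positive integer weights as soon as $\tau$ is at least twice the number of arcs. In particular, Woodall's conjecture holds whenever $\tau\ge |V|(|V|-1)$. We also obtain a version of the lattice theorem for strongly connected orientations with nonnegative coefficients. The proof works in characteristic $p$. A congruence of Glynn reduces the decomposition to the nonvanishing of one coefficient of a product of linear forms, and the Deligne--Illusie theorem shows that this coefficient is nonzero once a suitable orientation has been set aside.
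\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph, and let $\vec G=(V,E^+\cup E^-)$ be the digraph with two opposite arcs $e^+,e^-$ for each $e\in E$. An \emph{orientation} selects one of $e^+,e^-$ for each edge. It is a \emph{strongly connected orientation (SCO)} if it has an arc entering every $\emptyset\ne U\subsetneq V$. For an integer $\tau\geq 1$, a \emph{$\tau$-SCO} is a vector $x\in\Z_{\ge0}^{E^+\cup E^-}$ with
\[
x_{e^+}+x_{e^-}=\tau\quad\forall e\in E,\qquad x(\delta^-(U))\ge\tau\quad\forall\,\emptyset\ne U\subsetneq V.
\]
It is \emph{nowhere-zero} if all its entries are positive. We identify arc sets with their indicator vectors. Every $\tau$-SCO is a nonnegative combination of SCO's \cite{EG}. By the lattice theorem of Abdi, Cornu\'ejols, Liu and Silina \cite{ACLS}, which Liu and Silina \cite{LS} made algorithmic, it is also an integer combination of SCO's that are tight on all its tight cuts. We study when the coefficients can be nonnegative and integral at once. Define the integer
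\[
\rho(x):=\frac1\tau\sum_{v\in V}\big(x(\delta^-(v))\bmod\tau\big),
\]
where residues are taken in $\{0,\dots,\tau-1\}$. All our results follow from the next theorem.

\begin{theorem}\label{thm:main}
Let $p$ be a prime. Every nowhere-zero $p$-SCO $x$ with $\rho(x)\le p+1$ is a sum of $p$ SCO's.
\end{theorem}

The question comes from dijoin packing. A \emph{dicut} of a digraph $D=(V,A)$ is a set $\delta^+(U)$ with $\emptyset\ne U\subsetneq V$ and $\delta^-(U)=\emptyset$. A \emph{dijoin} is an arc set meeting all dicuts. Woodall \cite{Woodall} conjectured that $D$ has $\tau$ disjoint dijoins if all its dicuts have at least $\tau$ arcs. Schrijver \cite{SchNotes} restated this as asking for a partition of $A$ into $\tau$ \emph{strengthenings}, which are dijoins whose reversal makes $D$ strongly connected. The conjecture holds if and only if every nowhere-zero $\tau$-SCO is a sum of $\tau$ SCO's \cite{CLR}. Following Abdi, Cornu\'ejols and Zlatin \cite{ACZ}, let
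\[
\rho(\tau,D):=\frac1\tau\sum_{v\in V}\Big(\big(|\delta^+(v)|-|\delta^-(v)|\big)\bmod\tau\Big).
\]
They proved the conjecture when $\rho(\tau,D)\le2$ and when $\rho(\tau,D)=\tau=3$. For primes we obtain a range that grows with $\tau$.

\begin{theorem}\label{thm:prime}
Let $\tau$ be a prime and let $D=(V,A)$ be a digraph whose dicuts all have at least $\tau$ arcs. Then $A$ can be partitioned into $\tau$ strengthenings in each of the following cases:
\begin{enumerate}
\item[(a)] $\rho(\tau,D)\le\tau+1$;
\item[(b)] at most $2\tau+3$ vertices $v$ satisfy $|\delta^+(v)|\not\equiv|\delta^-(v)|\pmod\tau$.
\end{enumerate}
\end{theorem}

The digraph may be arbitrarily large, and nothing further is assumed about its connectivity or its minors.

Primality can be dropped when $\tau$ is large. Given weights $w\in\Z_{\ge0}^A$, a \emph{packing} is a list of dijoins that uses each arc $a$ at most $w_a$ times. Edmonds and Giles \cite{EG} conjectured that the largest packing has as many members as the minimum weight of a dicut. This is false in general \cite{Sch80}. For positive weights, however, it can fail on a given digraph only for small $\tau$.

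\begin{theorem}\label{thm:large}
Let $D=(V,A)$ be a digraph with weights $w\in\Z_{\ge1}^A$ and minimum dicut weight $\tau$. If some prime $p$ satisfies $|A|\le p\le\tau$, in particular if $\tau\ge2|A|$, then there is a packing of $\tau$ dijoins.
\end{theorem}

Positivity is necessary in Theorems \ref{thm:main} and \ref{thm:large}. With zero weights allowed, Schrijver's digraph carries a counterexample with $\rho=3$ for every $\tau\ge2$ \cite{HKL,ACZ}.

\begin{corollary}\label{cor:dijoins}
Let $D=(V,A)$ be a digraph, possibly with parallel arcs, with minimum dicut size $\tau\ge2$.
\begin{enumerate}
\item[(a)] If $\tau\ge|V|(|V|-1)$, then $D$ has $\tau$ disjoint dijoins.
\item[(b)] If $\tau\ge|V|$, then $D$ has $\tau-O(\tau^{0.525})$ disjoint dijoins.
\item[(c)] For every integer $k\ge2|A|/\tau$, there is a fractional packing of dijoins of value $\tau$ whose coefficients are multiples of $1/k$.
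\end{enumerate}
\end{corollary}

The counterpart for orientations is a nonnegative form of the lattice theorem.

\begin{theorem}\label{thm:cone}
If $\tau\ge2|E|$, then every nowhere-zero $\tau$-SCO is a sum of $\tau$ SCO's.
\end{theorem}

Woodall's conjecture in full remains open, and our proofs do not give polynomial-time algorithms.

\subsection{Proof overview}
We sketch the proof of Theorem \ref{thm:main}. Write $x(\delta^-(v))=pm_v+b_v$ with $0\le b_v<p$, and let $r:=\rho(x)$. We look for $p$ orientations, each with in-degree $m_v$ or $m_v+1$ at every $v$.

\paragraph{Linear forms for strong connectivity.}
Strong connectivity depends only on in-degrees. We assign to each $v$ with $b_v>0$ a linear form $\ell_v$ in variables $u_1,\dots,u_r$, over a field of characteristic $p$. The assignment is such that $m+\1_Q$ is the in-degree vector of an SCO exactly when $(\ell_v)_{v\in Q}$ is a basis (Proposition \ref{prop:rep}).

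\paragraph{A certificate for $p-1$ orientations.}
Suppose that $(u_1\cdots u_r)^{p-1}$ has a nonzero coefficient in $\prod_v\ell_v^{a_v}$. Then \emph{every} $(p-1)$-SCO with in-degree vector $(p-1)m+a$ is a sum of SCO's (Proposition \ref{prop:cert}). The certificate does not depend on how the in-degrees are distributed over the arcs.

\paragraph{Setting one orientation aside.}
We show that the certificate holds for $a=b-\1_Q$, for some basis $Q$ (Theorem \ref{thm:coef}). We have no control over $Q$, and this is where we need $x$ to be nowhere-zero: any SCO with in-degree vector $m+\1_Q$ can be subtracted from $x$.

\subsection{Related work}

\paragraph{Woodall's conjecture.}
The conjecture is known for source-sink connected digraphs \cite{Sch82,FY}, and for digraphs whose underlying graph has no $K_5\setminus e$ minor \cite{LW} or is chordal \cite{CLR2}. Cornu\'ejols, Liu and Ravi \cite{CLR} find $\lfloor\tau/6\rfloor$ disjoint dijoins in every digraph. Primes appear in the work of M\'esz\'aros \cite{Meszaros}, who uses Olson's theorem to treat prime powers $\tau$ under a partition-connectivity assumption.

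The closest work is \cite{ACZ}. Our matroid is a version of their matroid $M_1$. They already observed that positive weights allow one dijoin to be split off, and they handle $\rho=\tau=3$ by removing a basis so that the remaining matroid is strongly base orderable. We follow this plan with an algebraic condition in place of strong base orderability.

\paragraph{Algebraic tools.}
Our linear forms come from a generic hyperplane section, as in a Dilworth truncation. For cubic graphs this construction gives the graph curve matroids of \cite{GHSV,GKV}. Glynn \cite{Glynn} applied his congruence to the conjectures of Alon--Tarsi and Rota in dimension $p-1$. The idea of using the Deligne--Illusie theorem to prove surjectivity of the Cartier operator is taken from Hara \cite{Hara} and Mehta and Srinivas \cite{MS}. In two variables, Theorem \ref{thm:coef} is closely related to Monsky's bound on syzygy gaps \cite{Monsky}.

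\paragraph{Organization.}
Section \ref{sec:prelim} fixes notation. Sections \ref{sec:rep}, \ref{sec:cert} and \ref{sec:coef} carry out the three steps above, and Section \ref{sec:packing} derives the results stated in this introduction. Two elementary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Graphs and digraphs may have parallel edges but no loops, and $G$ and $D$ have at least two vertices. For $U\subseteq V$, let $E(U)$ be the set of edges with both ends in $U$, and let $i(U)$ be the number of edges with at least one end in $U$. Define
\[
P(G):=\big\{d\in\R^V:\ d(V)=|E|,\ \ d(U)\ge|E(U)|+1\ \ \forall\,\emptyset\ne U\subsetneq V\big\}.
\]
By taking complements, the inequalities can be replaced by $d(U)\le i(U)-1$ for all $\emptyset\ne U\subsetneq V$. The following standard facts are proved in Appendix \ref{app:prelim}.

\begin{lemma}\label{lem:degrees}
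\begin{enumerate}
\item[(a)] An orientation is an SCO if and only if its in-degree vector lies in $P(G)$. Every integer point of $P(G)$ is the in-degree vector of an SCO.
\item[(b)] If $x$ is a $\tau$-SCO, then the vector $d$ with $d_v=x(\delta^-(v))/\tau$ is a convex combination of integer points $d'\in P(G)$ with $\lfloor d\rfloor\le d'\le\lceil d\rceil$.
\end{enumerate}
\end{lemma}

Throughout, $p$ is a prime, $\K$ is the algebraic closure of $\mathbb F_p$, and $W$ is the ring of Witt vectors of $\K$. Thus $W$ is a discrete valuation ring of characteristic zero with $W/pW=\K$.

Let $(\ell_i)_{i\in S}$ be linear forms spanning the dual space of $\K^r$. The terms \emph{basis}, \emph{flat} and \emph{rank} (denoted $\rk$) refer to the matroid they define on $S$. For $a\in\Z_{\ge0}^S$ we write $\ell^a:=\prod_i\ell_i^{a_i}$.

\begin{definition}[liftable family]
The family $(\ell_i)_{i\in S}$ is \emph{liftable} if it is the reduction modulo $p$ of a family of linear forms on $W^r$ in which the determinant of any $r$ members is zero or a unit.
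\end{definition}

\begin{definition}[central coefficient]
For a homogeneous polynomial $h\in\K[u_1,\dots,u_r]$ of degree $(p-1)r$, its \emph{central coefficient} $c(h)$ is the coefficient of $(u_1\cdots u_r)^{p-1}$ in $h$.
\end{definition}

We allow $r=0$ and $S=\emptyset$. In that case $\emptyset$ is a basis and $c(1)=1$.

\section{Linear forms for strongly connected orientations}\label{sec:rep}

Let $x$ be a $p$-SCO of $G$. We use the notation
\begin{equation}\label{eq:mb}
x(\delta^-(v))=pm_v+b_v\ \text{ with }\ 0\le b_v<p,\qquad S:=\{v:b_v>0\},\qquad r:=\rho(x).
\end{equation}
Then $m_v\ge1$ for every $v$, $b(S)=pr$, and $m(V)+r=|E|$.

\begin{prop}\label{prop:rep}
There is a liftable family $(\ell_v)_{v\in S}$ of nonzero linear forms on $\K^r$ such that $Q\subseteq S$ is a basis if and only if $m+\1_Q\in P(G)$. Moreover, $b(F)\le p\rk(F)$ for every $F\subseteq S$.
\end{prop}

Fix a reference orientation of $G$. For a ring $R$, let $Z(R)\subseteq R^E$ be the module of circulations. The fundamental cycles of a spanning tree form a basis of it, so it is free of rank $|E|-|V|+1$, and $Z(W)\to Z(\K)$ is onto. Suppose that all entries of $\omega\in Z(R)$ are units. A \emph{local form at $v$} is a linear form
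\[
\eta\longmapsto\sum_{e\in\delta(v)}\gamma_e\,\frac{\eta_e}{\omega_e},\qquad\text{where }\sum_{e\in\delta(v)}\gamma_e=0.
\]
It vanishes at $\omega$, so it is a form on $Z(R)/R\omega$, which is free of rank $|E|-|V|$. The ratios $\eta_e/\omega_e$ are unaffected by a change of reference orientation.

\begin{lemma}\label{lem:local}
Let $R$ be an infinite field and let $d\in\Z_{\ge1}^V$ satisfy $d(V)=|E|$. Then $d\in P(G)$ if and only if one can choose $\omega$, and $d_v-1$ local forms at each $v$, so that these forms are a basis of the dual space of $Z(R)/R\omega$.
\end{lemma}

\begin{proof}
Suppose that such a choice exists, and let $\emptyset\ne U\subsetneq V$. Restrict all circulations to the $i(U)$ edges meeting $U$. The restrictions satisfy the $|U|$ conservation equations at $U$, which are independent because $G$ is connected. So they form a space of dimension at most $i(U)-|U|$. The local forms at vertices of $U$ factor through this space, and they vanish at the restriction of $\omega$, which is nonzero. Hence $d(U)-|U|\le i(U)-|U|-1$, and $d\in P(G)$.

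Conversely, let $d\in P(G)$. Take an SCO with in-degree vector $d$ as the reference orientation. For a circulation $\omega$ of a digraph with vertex set $V$, define $L_\omega:R^V\to R^V$ by
\[
(L_\omega h)_v:=\sum_{e=(v,w)}\omega_e(h_w-h_v).
\]
The constant vectors lie in its kernel, and the coordinates of $L_\omega h$ always sum to zero.

\begin{claim}
Every strongly connected digraph has a circulation $\omega$ for which $L_\omega$ has rank $|V|-1$.
\end{claim}
\begin{proof}[Proof of Claim]
We use induction on $|V|$, the case $|V|=1$ being trivial. Take a directed cycle $C$, shrink $V(C)$ to one vertex, and delete loops. Choose a circulation of the smaller digraph by induction. By assigning suitable values to the arcs of $C$, extend it to a circulation $\omega'$ of the original digraph.

For $s\ne0$ let $\omega:=\omega'+s^{-1}\1_C$. Multiplying the rows of $L_\omega$ indexed by $V(C)$ by $s$ gives a matrix $L(s)$ whose entries are polynomials in $s$. Suppose that $L(0)h=0$. The rows in $V(C)$ say that $h$ is constant on $V(C)$. The other rows say that $h$ satisfies the kernel equations of the smaller digraph at all vertices but one, and hence at all vertices. So $h$ is constant. Therefore $L(s)$ has rank $|V|-1$ for $s=0$, and thus for some $s\ne0$.
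\end{proof}

The rank condition is Zariski open in $Z(R)$, and no coordinate vanishes identically on $Z(R)$. So we may assume that $\omega$ has no zero entry. If $e_1,\dots,e_{d_v}$ are the arcs entering $v$, choose at $v$ the local forms $\eta_{e_1}/\omega_{e_1}-\eta_{e_j}/\omega_{e_j}$ for $2\le j\le d_v$.

Let $\eta\in Z(R)$ be a common zero of all these forms. Then there is $h\in R^V$ with $\eta_e=\omega_eh_w$ for every arc $e=(v,w)$. Conservation of $\eta$ and $\omega$ at $v$ gives $(L_\omega h)_v=0$. Thus $h$ is constant and $\eta\in R\omega$. We have chosen $|E|-|V|$ forms, so they are a basis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Call $Q\subseteq S$ \emph{good} if $m+\1_Q\in P(G)$. Good sets have size $r$. By Lemma \ref{lem:degrees}(b), $b/p$ is a convex combination of good sets. In particular, a good set exists.

Take $m_v-1$ local forms at each $v\in V$, which we call \emph{fixed}, and one more local form $\lambda_v$ at each $v\in S$. Over $\K$, the choices of $\omega$ and of all coefficients $\gamma$ form an open subset of a vector space. By Lemma \ref{lem:local}, for each good $Q$, the fixed forms together with $(\lambda_v)_{v\in Q}$ are a basis for a nonempty open set of choices. Make a choice that works for all good sets.

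Lift $\omega$ to $Z(W)$, where its entries are units. Lift each vector $\gamma$ to $W$, keeping its sum zero. For an $r$-subset $Q\subseteq S$, let $\Delta_Q\in W$ be the determinant of the lifted fixed forms together with the lifted $(\lambda_v)_{v\in Q}$. If $Q$ is good, then $\Delta_Q$ is a unit. Otherwise $\Delta_Q=0$, by Lemma \ref{lem:local} over the fraction field of $W$.

Since a good set exists, the lifted fixed forms are part of a basis of the dual of $Z(W)/W\omega$. Their common kernel is therefore a direct summand isomorphic to $W^r$. Restrict the lifted $\lambda_v$ to this kernel, and let $\ell_v$ be the reduction modulo $p$. The determinant of the restricted forms indexed by $Q$ is $\Delta_Q$ times a unit. So the family is liftable, and its bases are the good sets.

Finally, $b/p$ is a convex combination of bases. This gives $b(F)\le p\rk(F)$ for all $F$, and taking $F=\{v\}$ shows that $\ell_v\ne0$.
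\end{proof}

\section{A certificate for decomposing into $p-1$ orientations}\label{sec:cert}

\begin{theorem}[Glynn \cite{Glynn}]\label{thm:glynn}
Let $Y=(y_{ij})$ be an $N\times N$ matrix of variables. Then
\[
\det(Y)^{p-1}\equiv(-1)^N\sum_M\ \prod_{i,j}\frac{y_{ij}^{M_{ij}}}{M_{ij}!}\pmod p,
\]
where $M$ ranges over the nonnegative integer matrices whose row and column sums all equal $p-1$.
\end{theorem}

This gives a condition for packing common bases that can be checked for each of the two matroids separately.

\begin{lemma}\label{lem:common}
Let $(\alpha_t)_{t\in T}$ and $(\beta_t)_{t\in T}$ be families of linear forms on $\K^N$, where $|T|=(p-1)N$. If $c(\prod_t\alpha_t)\ne0$ and $c(\prod_t\beta_t)\ne0$, then $T$ can be partitioned into $p-1$ sets that are bases for both families.
\end{lemma}

\begin{proof}
View the forms as column vectors and let $Y:=\sum_tz_t\alpha_t\beta_t^\top$, where the $z_t$ are variables. For the moment, work over $\mathbb Q$ and treat the coefficients of the forms as variables too. The sum over $M$ in Theorem \ref{thm:glynn} is the coefficient of $\prod_i(u_iu'_i)^{p-1}$ in
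\[
\exp(u^\top Yu')=\prod_{t\in T}\exp\big(z_t\alpha_t(u)\beta_t(u')\big).
\]
Hence the coefficient of $\prod_tz_t$ in that sum is $c(\prod_t\alpha_t)\,c(\prod_t\beta_t)$. No $M_{ij}!$ is divisible by $p$, so this polynomial identity remains valid over $\K$. By Theorem \ref{thm:glynn}, the monomial $\prod_tz_t$ occurs in $\det(Y)^{p-1}$.

By the Cauchy--Binet formula, the monomials of $\det(Y)$ are the products $\prod_{t\in I}z_t$ for common bases $I$. So $\prod_tz_t$ is a product of $p-1$ such monomials.
\end{proof}

\begin{prop}\label{prop:cert}
Let $m$, $S$, $r$ and $(\ell_v)_{v\in S}$ be as in Proposition \ref{prop:rep}. Let $a\in\Z_{\ge0}^S$ satisfy $a(S)=(p-1)r$ and $c(\ell^a)\ne0$, and put $a_v:=0$ for $v\notin S$. Suppose that $y\in\Z_{\ge0}^{E^+\cup E^-}$ satisfies
\[
y_{e^+}+y_{e^-}=p-1\quad\forall e\in E,\qquad y(\delta^-(v))=(p-1)m_v+a_v\quad\forall v\in V.
\]
Then $y$ is a sum of $p-1$ SCO's.
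\end{prop}

\begin{proof}
Let $T$ contain $y_f$ copies of each arc $f$ of $\vec G$, so that $|T|=(p-1)|E|$. We define two families of linear forms, each in $|E|$ variables.

The first family has a variable $s_e$ for each edge. Put $\alpha_t:=s_e$ if $t$ is a copy of $e^+$ or $e^-$. Then $\prod_t\alpha_t=\prod_es_e^{p-1}$ has central coefficient $1$.

The second family has the variables $u_1,\dots,u_r$ and variables $w_{v,j}$ for $v\in V$ and $1\le j\le m_v$. Split the elements of $T$ entering $v$ arbitrarily into $m_v$ groups of size $p-1$ and a remainder of size $a_v$. Put $\beta_t:=w_{v,j}$ on the $j$-th group and $\beta_t:=\ell_v(u)$ on the remainder. Then $\prod_t\beta_t=\ell^a\prod_{v,j}w_{v,j}^{p-1}$ has central coefficient $c(\ell^a)\ne0$.

By Lemma \ref{lem:common}, $T$ splits into $p-1$ common bases. A basis for $\alpha$ is an orientation. A basis for $\beta$ consists of one element from each group and one element from the remainder at each $v\in Q$, for some basis $Q$ of $(\ell_v)_{v\in S}$. A common basis is therefore an orientation with in-degree vector $m+\1_Q\in P(G)$. It is an SCO by Lemma \ref{lem:degrees}(a).
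\end{proof}

\section{Choosing the basis to set aside}\label{sec:coef}

This section concerns only linear forms.

\begin{theorem}\label{thm:coef}
Let $\ell_1,\dots,\ell_n$ be a liftable family of nonzero linear forms spanning the dual space of $\K^r$, where $r\le p+1$. Let $b\in\Z_{\ge1}^n$ satisfy $b([n])=pr$ and $b(F)\le p\rk(F)$ for every flat $F$. Then $c(\ell^{\,b-\1_Q})\ne0$ for some basis $Q$.
\end{theorem}

For a flat $F$ and a polynomial $g\ne0$, let $\mult_F(g)$ be the largest $s$ such that $g$ lies in the $s$-th power of the ideal $(\ell_i:i\in F)$, and put $\mult_F(0):=\infty$. This order of vanishing is additive on products. The next lemma is a polynomial form of the familiar description of logarithmic forms on an arrangement \cite{ESV}. Appendix \ref{app:span} gives a proof valid in every characteristic.

\begin{lemma}\label{lem:span}
Let $\ell_1,\dots,\ell_n$ be nonzero linear forms spanning the dual space of $\K^r$. Let $g$ be homogeneous of degree $n-r$, with $\mult_F(g)\ge|F|-\rk(F)$ for every flat $F$. Then $g$ is a linear combination of the products $\pi_Q:=\prod_{i\notin Q}\ell_i$ over the bases $Q$.
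\end{lemma}

\subsection{Logarithmic forms and the Cartier operator}

Let $X$ be a smooth projective variety of dimension $d$ over $\K$, and let $B$ be a simple normal crossings divisor on $X$. Write $\Omega^\bullet(\log B)$ for the de Rham complex with logarithmic poles along $B$, and $\Fr$ for the absolute Frobenius of $X$. Then $\Fr_*\Omega^\bullet(\log B)$ is a complex of $\cO_X$-modules with $\cO_X$-linear differentials.

We use the following properties of the \emph{Cartier operator} $\cC$ on rational $d$-forms (see \cite[\S9]{EV}). It is additive, it vanishes on exact forms, and $\cC(h^p\theta)=h\,\cC(\theta)$ for every rational function $h$. It induces an isomorphism from the top cohomology sheaf of $\Fr_*\Omega^\bullet(\log B)$ onto $\Omega^d(\log B)$. On affine space with coordinates $t_1,\dots,t_d$ and $\xi=\mathrm dt_1\wedge\dots\wedge\mathrm dt_d$,
\begin{equation}\label{eq:cartier}
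\cC(t^a\xi)=
\begin{cases}
t^{(a+\1)/p-\1}\,\xi&\text{if $p$ divides every $a_i+1$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}[Deligne--Illusie {\cite[2.3 and 4.2.3]{DI}}; see also {\cite[10.16 and 10.19]{EV}}]\label{thm:DI}
Suppose that $d\le p$ and that $(X,B)$ lifts to a smooth scheme with a relative simple normal crossings divisor over $W/p^2W$. Then, in the derived category of $\cO_X$-modules, $\Fr_*\Omega^\bullet(\log B)$ is the direct sum of its shifted cohomology sheaves.
\end{theorem}

Now let $\ell_1,\dots,\ell_n$ be nonzero linear forms spanning the dual space of $\K^r$, with $r\ge2$. Their \emph{wonderful model} $X$ \cite{DP} is obtained from $\PP^{r-1}$ by blowing up the strict transforms of the subspaces
\[
H_F:=\{u:\ell_i(u)=0\ \ \forall i\in F\},\qquad F\text{ a nonempty proper flat},
\]
in order of increasing dimension. The variety $X$ is smooth and contains the affine variety $X^\circ:=\{\ell_1\cdots\ell_n\ne0\}$. The complement of $X^\circ$ is a simple normal crossings divisor $B=\sum_FB_F$. Over the generic point of $H_F$, the component $B_F$ is birational to the exceptional divisor of the blow-up of $H_F$ and defines the same valuation.

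\begin{theorem}[R.~Liu {\cite[Theorem A]{RLiu}}]\label{thm:acyclic}
For a wonderful model $(X,B)$ in any characteristic, $H^i(X,\Omega^j(\log B))=0$ for all $i>0$ and $j\ge0$.
\end{theorem}

Liftability of the forms gives the lifting required in Theorem \ref{thm:DI}. Indeed, by Cramer's rule, each lifted form is a combination of any lifted basis with coefficients that are zero or units. So the lifted forms indexed by any set $I$ span a direct summand of rank $\rk(I)$, which depends only on the flat spanned by $I$. The $H_F$ thus lift to linear subspaces of $\PP^{r-1}_W$ with the same scheme-theoretic intersections. Performing the same blow-ups over $W$ lifts $(X,B)$.

\subsection{Nonvanishing of a central coefficient}

\begin{proof}[Proof of Theorem \ref{thm:coef}]
The case $r=0$ is our convention. If $r=1$, then every $\ell^{\,b-\1_Q}$ is a nonzero multiple of $u_1^{p-1}$. So let $r\ge2$, put $d:=r-1\le p$, and let $(X,B)$ be the wonderful model. Denote by $c'$ the central coefficient in a second system of linear coordinates. Both $c$ and $c'$ have as kernel the degree-$(p-1)r$ part of the ideal $(u_1^p,\dots,u_r^p)$, and this ideal is invariant under linear substitutions. We may therefore assume that $\ell_1=u_1$. Define
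\[
t_i:=\frac{u_{i+1}}{u_1}\quad(1\le i\le d),\qquad \xi:=\mathrm dt_1\wedge\dots\wedge\mathrm dt_d,\qquad f:=\frac{\ell^b}{u_1^{pr}}.
\]
Let $\epsilon_F:=1$ if $1\in F$ and $\epsilon_F:=0$ otherwise. On $\PP^d$, the divisor of $\xi$ is $-r$ times the hyperplane $u_1=0$. Since $H_F$ has codimension $\rk(F)$, we have
\begin{equation}\label{eq:orders}
\ord_{B_F}(\xi)=\rk(F)-1-r\epsilon_F,\qquad \ord_{B_F}(g/u_1^s)=\mult_F(g)-s\epsilon_F
\end{equation}
for every homogeneous polynomial $g$ of degree $s$. In particular, $\ord_{B_F}(f)=b(F)-pr\epsilon_F$.

\begin{claim}\label{claim:cartier}
There is a form $\theta\in H^0(X,\Omega^d(\log B))$ with $\cC(f\theta)=\xi$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\Gamma:=\sum_F(\rk(F)-r\epsilon_F)B_F$. By \eqref{eq:orders}, $\xi$ is a global section of $\Omega^d(\log B)(-\Gamma)$. The inequalities $b(F)\le p\rk(F)$ say exactly that $p\Gamma\ge\operatorname{div}(f)$. Hence we have an inclusion of sheaves of rational forms
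\[
\mathcal A^\bullet:=\Omega^\bullet(\log B)(-p\Gamma)\ \subseteq\ \mathcal B^\bullet:=f\cdot\Omega^\bullet(\log B).
\]
Both are complexes under the exterior derivative. For $\mathcal A^\bullet$ this holds because $p\Gamma$ is locally the divisor of a $p$-th power, and for $\mathcal B^\bullet$ because $\mathrm df/f$ is logarithmic.

By the projection formula,
\[
\Fr_*\mathcal A^\bullet=\Fr_*\Omega^\bullet(\log B)\otimes\cO_X(-\Gamma).
\]
Thus $\cC$ identifies the top cohomology sheaf of this complex with $\Omega^d(\log B)(-\Gamma)$. By Theorem \ref{thm:DI}, tensored with the line bundle $\cO_X(-\Gamma)$, the complex is the direct sum of its shifted cohomology sheaves. Consequently the map on hypercohomology
\[
\mathbb H^d(X,\mathcal A^\bullet)\longrightarrow H^0\big(X,\Omega^d(\log B)(-\Gamma)\big)
\]
induced by $\cC$ is onto. Let $\kappa$ be a class that maps to $\xi$.

Each $\mathcal B^j$ is isomorphic to $\Omega^j(\log B)$, so it has no higher cohomology by Theorem \ref{thm:acyclic}. The hypercohomology of $\mathcal B^\bullet$ is therefore computed by its global sections. So the image of $\kappa$ in $\mathbb H^d(X,\mathcal B^\bullet)$ is represented by $f\theta$ for some $\theta\in H^0(X,\Omega^d(\log B))$.

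Finally, restrict to the affine variety $X^\circ$, where both complexes equal the ordinary de Rham complex. There $\kappa$ is represented by a $d$-form $\theta'$ with $\cC(\theta')=\xi$, and also by $f\theta$. The difference $f\theta-\theta'$ is exact, so $\cC(f\theta)=\xi$.
\end{proof}

On $\PP^d$, the form $\theta$ has at most simple poles, and these lie along the hyperplanes $\ell_i=0$. Hence
\[
\theta=\frac{g\,u_1^r}{\ell_1\cdots\ell_n}\,\xi
\]
for a homogeneous polynomial $g$ of degree $n-r$. By \eqref{eq:orders}, every nonempty proper flat $F$ satisfies
\[
-1\le\ord_{B_F}(\theta)=\mult_F(g)-|F|+\rk(F)-1.
\]
So $\mult_F(g)\ge|F|-\rk(F)$. The same inequality is automatic for $F=\emptyset$ and $F=[n]$. By Lemma \ref{lem:span}, $g=\sum_Q\gamma_Q\pi_Q$ for some $\gamma_Q\in\K$. Therefore
\[
f\theta=h(1,t_1,\dots,t_d)\,\xi,\qquad\text{where }h:=\sum_Q\gamma_Q\,\ell^{\,b-\1_Q}.
\]
Since $b\ge\1$, $h$ is a homogeneous polynomial of degree $(p-1)r$. The coefficient of $(t_1\cdots t_d)^{p-1}$ in $h(1,t)$ is $c(h)$. By \eqref{eq:cartier}, the polynomial $\cC(f\theta)/\xi$ has constant term $c(h)^{1/p}$. Claim \ref{claim:cartier} now gives $c(h)=1$, so $c(\ell^{\,b-\1_Q})\ne0$ for some basis $Q$.
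\end{proof}

The bound $r\le p+1$ is used only to apply Theorem \ref{thm:DI}. If it could be removed for the families of Section \ref{sec:rep}, Woodall's conjecture would follow for every prime $\tau$. This would need a further idea, since the Deligne--Illusie decomposition can fail in dimension $p+1$ \cite{Petrov}.

\section{Packing orientations and dijoins}\label{sec:packing}

\subsection{Prime values of $\tau$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the notation \eqref{eq:mb}, and take the forms $(\ell_v)_{v\in S}$ of Proposition \ref{prop:rep}. Theorem \ref{thm:coef} gives a basis $Q$ such that $a:=b-\1_Q$ satisfies $c(\ell^a)\ne0$. Since $m+\1_Q\in P(G)$, Lemma \ref{lem:degrees}(a) gives an SCO $O$ with this in-degree vector.

Because $x$ is nowhere-zero, $y:=x-\1_O$ is nonnegative. It satisfies $y_{e^+}+y_{e^-}=p-1$ for all $e$, and $y(\delta^-(v))=(p-1)m_v+a_v$ for all $v$. By Proposition \ref{prop:cert}, $y$ is a sum of $p-1$ SCO's. Adding $O$ gives the required decomposition of $x$.
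\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
We use the reduction of \cite{SchNotes,CLR}. Let $G$ be the underlying graph of $D$. Let $x$ take the value $\tau-1$ on each arc of $D$ and the value $1$ on its reverse. For $\emptyset\ne U\subsetneq V$,
\[
x(\delta^-_{\vec G}(U))=(\tau-1)\,|\delta_D^-(U)|+|\delta_D^+(U)|.
\]
If $\delta_D^-(U)=\emptyset$, this is at least $\tau$ by assumption. Otherwise it is also at least $\tau$, because the cut has at least two arcs: a cut with one arc would be a dicut. So $x$ is a nowhere-zero $\tau$-SCO. Taking $U=\{v\}$ shows that $\rho(x)=\rho(\tau,D)$.

In case (a), Theorem \ref{thm:main} writes $x$ as a sum of SCO's $O_1,\dots,O_\tau$. Each arc of $D$ is reversed in exactly one of them. Hence the sets $A\setminus O_j$ partition $A$ into strengthenings.

For (b), let $D'$ be obtained from $D$ by reversing all arcs. Then $\rho(\tau,D)+\rho(\tau,D')$ equals the number of vertices counted in (b). So (a) applies to $D$ or to $D'$, and these two digraphs have the same strengthenings.
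\end{proof}

\subsection{Large values of $\tau$}

We lower $\tau$ to a prime without creating zero entries, using the following observation.
\begin{quote}
$(*)$ If positive reals $\lambda_1,\dots,\lambda_s$ sum to an integer $\tau$ and $s\le p\le\tau$, then there are integers $0\le\mu_j<\lambda_j$ with $\sum_j\mu_j=\tau-p$.
\end{quote}
Indeed, $\sum_j(\lceil\lambda_j\rceil-1)\ge\tau-s\ge\tau-p$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
If $\tau\ge2|A|$, the prime $p$ exists by Bertrand's postulate. By the Lucchesi--Younger theorem \cite{LY} and blocking duality (see \cite[Chapters 55--56]{SchBook}), the maximum value of a fractional packing of dijoins is $\tau$. A basic optimal solution gives dijoins $J_1,\dots,J_s$ with $s\le|A|$, and coefficients $\lambda_j>0$, such that $\sum_j\lambda_j=\tau$ and $\sum_j\lambda_j\1_{J_j}\le w$. Choose $\mu$ by $(*)$ and put
\[
w':=w-\sum_j\mu_j\1_{J_j}\ \ge\ \sum_j(\lambda_j-\mu_j)\1_{J_j}.
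\]
The vector $w'$ is integral. It is positive on $\bigcup_jJ_j$ and equals $w$ elsewhere, so $w'\ge\1$. Moreover, every dicut has $w'$-weight at least $p$.

Replace each arc $a$ by $w'_a$ parallel copies. Since $w'\ge\1$, the same vertex sets induce dicuts as before. The underlying graph is connected, so $|V|\le|A|+1\le2p+3$. By Theorem \ref{thm:prime}(b), there is a packing of $p$ dijoins for $w'$. Adding $\mu_j$ copies of each $J_j$ gives a packing of $\tau$ dijoins for $w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dijoins}]
For (a), contract the strong components, which does not change the dicuts. Replace each class of parallel arcs by one weighted arc. At most $\binom{|V|}2$ arcs remain, so Theorem \ref{thm:large} applies.

For (b), let $p$ be the largest prime not exceeding $\tau$. Then $|V|\le\tau\le2p$, so Theorem \ref{thm:prime}(b) gives $p$ disjoint dijoins. By \cite{BHP}, $\tau-p=O(\tau^{0.525})$.

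For (c), apply Theorem \ref{thm:large} to $w=k\1$ and divide by $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The vector $x/\tau$ lies in the convex hull of the SCO's \cite{EG}, which has dimension at most $|E|$. So $x=\sum_{j=1}^s\lambda_j\1_{O_j}$ with SCO's $O_j$, positive coefficients summing to $\tau$, and $s\le|E|+1$. Take a prime $p$ with $|E|<p\le2|E|$ and choose $\mu$ by $(*)$. Then
\[
x':=x-\sum_j\mu_j\1_{O_j}=\sum_j(\lambda_j-\mu_j)\1_{O_j}
\]
is a $p$-SCO with the same support as $x$, so it is nowhere-zero. Since $\rho(x')<|V|\le p$, Theorem \ref{thm:main} applies to $x'$.
\end{proof}

Theorem \ref{thm:cone} recovers the description of the lattice of tight SCO's in \cite{ACLS,LS}. Fix a family $\mathcal F$ of nonempty proper vertex sets. Let $\mathcal T$ be the set of SCO's with exactly one arc entering each member of $\mathcal F$, and assume that $\mathcal T\neq\emptyset$. Reversing a directed cycle preserves membership in $\mathcal T$, so $y:=\sum_{O\in\mathcal T}\1_O$ is nowhere-zero. Let $z$ be an integer vector in the linear hull of $\mathcal T$. For a large integer $N$, the vector $z+Ny$ is a positive combination of $\mathcal T$. It is thus a nowhere-zero $\tau$-SCO with $\tau\ge2|E|$, and the weight entering each member of $\mathcal F$ is exactly $\tau$. The SCO's supplied by Theorem \ref{thm:cone} must then belong to $\mathcal T$. Hence $z$ is an integer combination of $\mathcal T$.

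\appendix

\section{Proof of Lemma \ref{lem:degrees}}\label{app:prelim}

\begin{proof}
An orientation with in-degree vector $d$ has exactly $d(U)-|E(U)|$ arcs entering $U$. This proves the first assertion of (a). By Hakimi's theorem (see \cite[Chapter 61]{SchBook}), an integer vector $d$ with $d(V)=|E|$ and $d(U)\ge|E(U)|$ for all $U$ is the in-degree vector of an orientation. This proves the second.

For (b), the same count gives $\tau d(U)=\tau|E(U)|+x(\delta^-(U))$, so $d\in P(G)$. The function $U\mapsto|E(U)|+1$ is integer-valued and crossing supermodular on the nonempty proper subsets of $V$. By Fujishige's theorem \cite{Fujishige}, the nonempty polyhedron $P(G)$ is therefore an integral base polyhedron. The intersection of an integral base polyhedron with an integer box is integral. Applying this to the box between $\lfloor d\rfloor$ and $\lceil d\rceil$ proves (b).
\end{proof}

\section{Proof of Lemma \ref{lem:span}}\label{app:span}

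\begin{proof}
Each $\pi_Q$ satisfies the hypothesis on $g$, because $|F\setminus Q|\ge|F|-\rk(F)$. We use induction on $n$. The cases $n=r$ and $r=1$ are immediate. Otherwise, we may assume that $\ell_n$ lies in the span of the other forms.

We first reduce to the case where $\ell_n$ divides $g$. If $\ell_n$ is proportional to another form, this follows from the hypothesis for the rank-one flat containing $n$. If not, the restrictions of $\ell_1,\dots,\ell_{n-1}$ to the hyperplane $\ell_n=0$ are nonzero and span its dual space. Their flats are the sets $F\setminus\{n\}$ for flats $F\ni n$, and such a set has rank $\rk(F)-1$. So the restriction of $g$ satisfies the hypothesis for the restricted forms. By induction, $g$ agrees on this hyperplane with a combination of the $\pi_Q$ with $n\in Q$. After subtracting that combination, $\ell_n$ divides $g$.

Now $g/\ell_n$ satisfies the hypothesis for $\ell_1,\dots,\ell_{n-1}$. To see this, take a flat $F'$ of this smaller family. If $\ell_n$ lies in the span of $F'$, then $F'\cup\{n\}$ is a flat of the original family, and both its size and the order of vanishing drop by one. Otherwise $F'$ is a flat of the original family, and neither quantity changes. By induction, $g/\ell_n$ is a combination of the polynomials $\pi_Q/\ell_n$ with $n\notin Q$.
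\end{proof}

\end{document}
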